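\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\wt}{\widetilde}
\newcommand{\hz}{\widehat z}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the zeros and poles of rational interpolants of the exponential function with interpolation points of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $n$-th root asymptotics, and the limit distributions of zeros and poles, of rational interpolants to $e^z$ whose interpolation points have modulus at most $cn$, where $n$ is the degree. The constant $c$ is arbitrary, and the scaled points may have any limit distribution $\mu$. The limit is described by a free boundary problem for two subharmonic functions. This problem is always solvable, and its solution is unique unless the support of $\mu$ splits into two pieces of prescribed masses. The asymptotics hold for every scheme of points if $\mu$ has no one-dimensional part, for every real scheme, and, whatever $\mu$ is, almost surely after a small random perturbation of the points. They can fail for special schemes on a curve. The proofs use the potential theory of Eremenko and Sodin and need no contour of orthogonality. As an application, we treat the three configurations that Claeys and Wielonsky studied numerically.
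\end{abstract}

\section{Introduction and main results}

The zeros and poles of a rational approximant to $e^z$ govern much of its use. They bear on the stability of a time-stepping method, they fix the linear systems to be solved when a matrix exponential is computed, and they delimit the region where the approximation is accurate. The exponential has also been a test case for the general theory. It was in solving the $1/9$ problem that Gonchar and Rakhmanov \cite{GR} gave the description of complex zeros by $S$-curves in an external field that is now standard.

Saff and Varga \cite{SV} showed that the zeros and poles of Pad\'e approximants, divided by the degree $n$, accumulate on the boundary of an eye-shaped domain. Convergence of rational interpolants was proved for bounded real points in \cite{BSW} and for bounded complex points in \cite{W}. Claeys and Wielonsky \cite{CW} allowed points of modulus $O(n^{1-\alpha})$, $\alpha>0$, and found the same limit distributions as in the Pad\'e case. They also computed interpolants with points of modulus comparable to $n$. There the points displace the zeros and poles, and \cite{CW} ends with the problem of describing this interaction.

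Some special configurations are accessible through explicit formulas. For equispaced points see \cite{I} and the notes \cite{Mag}. Two-point interpolation is related to the orthogonal polynomials studied in \cite{BCD}. The general theorem of \cite{GR} requires an $S$-curve near which the external field is harmonic; see \cite{R,KS} for existence results. In our problem the field contains the potential of the interpolation points, and the zeros and poles do reach the set where these points accumulate. In this paper we solve the problem for an arbitrary distribution of points.

We keep the notation of \cite{CW} as far as possible. Let $(n_1,n_2)$ run through a sequence such that $n=(n_1+n_2)/2$ increases to infinity and $n_i/n\to\theta_i\in(0,2)$, so that $\theta_1+\theta_2=2$. Let $z_j^{(2n)}$, $j=0,\dots,2n$, be complex points with
\begin{equation}\label{bound}
|z_j^{(2n)}|\le cn
\end{equation}
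for some fixed $c>0$. Let $(p_n,q_n)$ be any nonzero pair of polynomials with $\deg p_n\le n_1$ and $\deg q_n\le n_2$ such that $p_ne^{-z/2}+q_ne^{z/2}$ vanishes at these points, counted with multiplicity. Thus $r_n=p_n/q_n$ approximates $-e^z$. Put $\hz_j=z_j^{(2n)}/2n$ and
\[
P_n(z)=p_n(2nz),\qquad Q_n(z)=q_n(2nz),\qquad E_n=P_ne^{-nz}+Q_ne^{nz}.
\]
We assume that
\begin{equation}\label{mu}
\frac1{2n+1}\sum_{j=0}^{2n}\delta_{\hz_j}\stackrel{*}{\to}\mu,
\qquad\text{and we set}\qquad L(z)=2\int\log|z-\zeta|\,d\mu(\zeta).
\end{equation}
Any probability measure $\mu$ with compact support can occur.

Throughout, $z=x+iy$, $w^\pm=\max(\pm w,0)$, and $\Delta$ is the Laplacian divided by $2\pi$, so that $\Delta L=2\mu$. Relations between functions hold almost everywhere (a.e.) with respect to area, and sub- or superharmonic functions are taken in their semicontinuous version.

\begin{definition}
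An \emph{equilibrium pair} for $\mu$ is a pair $(u_1,u_2)$ of subharmonic functions in $\C$ such that
\begin{itemize}
\item[(E1)] $u_1\le -x+\theta_1\log^+|z|+O(1)$ and $u_2\le x+\theta_2\log^+|z|+O(1)$,
\item[(E2)] $u_1+u_2\ge L$, with equality where $u_1\ne u_2$,
\item[(E3)] $v=\min(u_1,u_2)$ is superharmonic.
\end{itemize}
We write $\mu_P=\Delta u_1$, $\mu_Q=\Delta u_2$ and $D=\{L<2v\}$.
\end{definition}

\begin{theorem}\label{thmE}
Let $\mu$ be a probability measure with compact support.
\begin{enumerate}
\item[(i)] An equilibrium pair exists. For every such pair, $v$ is continuous, $D$ is open, and $\mu_P$, $\mu_Q$ have masses $\theta_1$, $\theta_2$ and vanish on $D$.
\item[(ii)] For two equilibrium pairs, $(u_1-u_2)-(\wt u_1-\wt u_2)$ is constant for large positive $z$. The pairs coincide if this constant is zero.
\item[(iii)] If there is more than one pair, then $\supp\mu$ is the union of two disjoint compact sets of masses $\theta_1/2$ and $\theta_2/2$, and no component of $D$ meets both.
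\end{enumerate}
In particular, the pair is unique if $\supp\mu$ is connected. For any $\mu$, it is unique for all but countably many $\theta_1$.
\end{theorem}

Our main result says that equilibrium pairs govern the interpolants. For a polynomial $p$, let $\nu_p=\frac1n\sum_{p(z)=0}\delta_z$. Tangent measures are recalled in Section~\ref{secX}.

\begin{theorem}\label{thmM}
Assume (\ref{bound}), (\ref{mu}) and one of the following conditions.
\begin{itemize}
\item[(a)] At $\mu$-almost every point, no tangent measure of $\mu$ is a multiple of length on a line. This holds, for example, if $\mu$ is the sum of a discrete measure and a measure that is absolutely continuous with respect to area.
\item[(b)] The interpolation points are real.
\item[(c)] For each $n$ the points are independent random variables with non-atomic laws, (\ref{bound}) and (\ref{mu}) hold almost surely, and for every $\epsilon>0$
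\[
\sup_{j}\sup_{a\in\C}\ \mathbb P\big(|\hz_j-a|\le e^{-\epsilon n}\big)=O(n^{-4}).
\]
\end{itemize}
If the equilibrium pair is unique, then the following assertions hold, almost surely in case (c).
\begin{enumerate}
\item[(i)] After multiplying $(p_n,q_n)$ by suitable constants, we have in $L^1_{\rm loc}(\C)$
\[
\tfrac1n\log|P_n|\to u_1+x,\qquad \tfrac1n\log|Q_n|\to u_2-x,\qquad \tfrac1n\log|E_n|\to L-v .
\]
\item[(ii)] $\nu_{P_n}\stackrel{*}{\to}\mu_P$ and $\nu_{Q_n}\stackrel{*}{\to}\mu_Q$.
\item[(iii)] The relative error $\mathcal E_n(z)=1+r_n(2nz)e^{-2nz}$ satisfies
\[
\tfrac1n\log|\mathcal E_n|\to L-v-u_2\quad\text{in }L^1_{\rm loc}(\C).
\]
The limit equals $L-2v<0$ in $D$ and is nonnegative a.e.\ outside $D$. For each compact $K\subset D$ there is $\epsilon>0$ such that the logarithmic capacity of $\{z\in K:|\mathcal E_n(z)|>e^{-\epsilon n}\}$ tends to $0$.
\end{enumerate}
If the pair is not unique, every subsequence has a further subsequence along which (i)--(iii) hold for one of the pairs.
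\end{theorem}

\begin{remark}
The theorem shows two kinds of interaction. First, $\mu_P+\mu_Q$ has no mass in $D$ and has the same potential as $2\mu$ outside $D$. So it arises by sweeping $2\mu$ out of the region of convergence, which is the repulsion observed in \cite{CW}. Second, on an open set where $u_1>u_2$, the function $u_2=v$ is harmonic, so $\mu_Q=0$ and $\mu_P=2\mu$ there. In such a set the zeros have exactly the density of the interpolation points. The same holds for the poles where $u_2>u_1$.
\end{remark}

\begin{remark}
Condition (c) holds if we take any scheme satisfying (\ref{bound}) and (\ref{mu}) and move each $\hz_j$ independently and uniformly within a disk of radius $\epsilon_n$, where $\epsilon_n\to0$ and $\epsilon_n=e^{-o(n)}$. It also holds for independent samples from $\mu$ if $\mu(B(z,r))\le Cr^\alpha$ for some $\alpha>0$.

Some condition is necessary. For $n_1=n_2=n$ and $\hz_j=i\pi(j-n)/n$, every pair $(p,-p)$ solves the interpolation problem, so the zeros are arbitrary. Here $\mu$ is uniform on $[-i\pi,i\pi]$ and the equilibrium pair is $(L/2-x,L/2+x)$. After a random perturbation, both the zeros and the poles therefore have the limit distribution $\mu$.
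\end{remark}

\begin{remark}
For $\mu=\delta_0$ we recover the zero and pole distributions of \cite{CW}, now for all points of modulus $o(n)$. Our statements allow $o(n)$ spurious poles. They do not address the conjecture in \cite{CW} on locally uniform convergence for small $c$.
\end{remark}

In the symmetric case the equilibrium problem reduces to a thin obstacle problem for one function. We can then handle all schemes for many measures on curves, such as arc length on any circle centered at $0$.

\begin{theorem}\label{thmS}
Let $\theta_1=\theta_2=1$, and let $\mu$ have connected support and be invariant under $z\mapsto-\bar z$.
\begin{enumerate}
\item[(i)] The function $v$ is the unique continuous superharmonic function in $\C$ that is even in $x$ and satisfies
\begin{equation}\label{obst}
\begin{gathered}
v=-|x|+\log|z|+O(1)\ \text{ as }z\to\infty,\qquad 2v\ge L\ \text{ everywhere on }i\R,\\
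v\text{ is harmonic outside }\Sigma=\{z\in i\R:2v(z)=L(z)\}.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{uv}
u_1=v\ \ (x\ge0),\qquad u_1=\max(v,L-v)\ \ (x\le0),\qquad u_2(z)=u_1(-\bar z).
\end{equation}
\item[(ii)] If $\mu(i\R)=0$, $\Sigma\ne i\R$ and $\{2v=L\}$ has zero area, then assertions (i)--(iii) of Theorem \ref{thmM} hold for every scheme satisfying (\ref{bound}) and (\ref{mu}).
\end{enumerate}
\end{theorem}

The method comes from value distribution theory. Passing from three entire functions with sum zero to three subharmonic functions whose maximum is attained twice is the idea of Eremenko and Sodin \cite{ES}. The subharmonicity of the function $\Lambda$ below is theirs; see also \cite{EFS}. Our blow-up argument follows the proof of Tsirelson's theorem by Tolsa and Volberg \cite{TV}. Comparing two solutions through their distance in a tree is familiar from harmonic maps \cite{GS}, and related three-phase problems appear in \cite{CTV}.

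Section~\ref{secT} attaches triples of subharmonic functions to the interpolants. Section~\ref{secX} constructs a function that compares two triples, and Section~\ref{secE} applies it to the equilibrium problem. The theorems are proved in Section~\ref{secP}. Section~\ref{secN} treats the configurations of \cite{CW}.

\section{Rational interpolants and triples of subharmonic functions}\label{secT}

We call a triple $u=(u_0,u_1,u_2)$ of subharmonic functions in $\C$ \emph{admissible} if (E1) holds, $\Delta u_0\ge2\mu$, and $M=\max(u_0,u_1,u_2)$ is attained at least twice at almost every point.

\begin{proposition}\label{compact}
Normalize by $\max_{|z|\le1}(|P_n|+|Q_n|)=1$. Every subsequence has a further subsequence along which
\[
\tfrac1n\log|E_n|,\qquad\tfrac1n\log|P_ne^{-nz}|,\qquad\tfrac1n\log|Q_ne^{nz}|
\]
converge, in $L^1_{\rm loc}$ and a.e., to an admissible triple $(u_0,u_1,u_2)$.
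\end{proposition}

\begin{proof}
We have $|P_n|\le\max(1,|z|)^{n_1}$ and $|Q_n|\le\max(1,|z|)^{n_2}$. By \cite[Theorem 4.1.9]{H}, along a subsequence each of the three functions converges either in $L^1_{\rm loc}$ and a.e.\ to a subharmonic function, or locally uniformly to $-\infty$. The limits satisfy (E1), and $u_1,u_2$ are not both $-\infty$. The relation $E_n=P_ne^{-nz}+Q_ne^{nz}$ gives $u_i\le\max(u_j,u_k)$ for $\{i,j,k\}=\{0,1,2\}$. Hence the maximum is attained twice.

If $u_0\equiv-\infty$, then $u_1=u_2\le-|x|+2\log^+|z|+O(1)$. The circular means of $u_1$ then tend to $-\infty$, which is impossible. Note that this step does not use the interpolation conditions. These conditions give $\Delta u_0\ge2\mu$. If $u_1\equiv-\infty$, then $u_0=u_2$, whose Riesz mass is at most $\theta_2<2$, a contradiction. The case $u_2\equiv-\infty$ is the same.
\end{proof}

For an admissible triple we put $F_i=M-u_i$. These functions are nonnegative, and at almost every point at most one of them is nonzero. We also put
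\begin{equation}\label{Lam}
\Lambda=2M-F_0-F_1-F_2=u_0+\min(u_1,u_2)=u_1+u_2-F_0 .
\end{equation}
We shall use Liouville's theorem in the following form:
\begin{equation}\label{Liou}
\text{if }\Delta X\ge2\mu\text{ and }X\le2\log^+|z|+O(1),\text{ then }X-L\text{ is constant.}
\end{equation}
Indeed, $X-L$ is then subharmonic and bounded above.

\begin{lemma}\label{crit}
Setting $u_0=L-v$ identifies the equilibrium pairs with the admissible triples for which $\Lambda=L$. An admissible triple with $\Delta\Lambda\ge2\mu$ becomes such a triple when a suitable constant is added to its three components.
\end{lemma}

\begin{proof}
If $\Lambda=L$, then $\min(u_1,u_2)=L-u_0$ is superharmonic, and $u_1+u_2-L=F_0$ is nonnegative and vanishes where $u_1\neq u_2$. Conversely, for an equilibrium pair, $u_0=L-v$ is subharmonic and $\Delta u_0\ge2\mu$. By (E2), $u_0=\max(u_1,u_2)$ where $u_1\ne u_2$, and $u_0\le u_1$ where $u_1=u_2$. The last assertion follows from (\ref{Liou}), since $\Lambda\le u_1+u_2$.
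\end{proof}

\section{Construction of the comparison function}\label{secX}

\subsection{Blow-up}
Differences of subharmonic functions are called $\delta$-subharmonic. They form a vector space closed under $\max$ and $\min$. Each argument below involves finitely many such functions. We fix a positive Radon measure $\sigma$ with respect to which $\mu$ and all their Laplacians are absolutely continuous, and we write
\[
[w]=\frac{d\Delta w}{d\sigma},\qquad[\mu]=\frac{d\mu}{d\sigma}.
\]

A nonzero Radon measure $\tau$ is \emph{tangent} to $\sigma$ at $z$ if $s_k^{-1}\sigma(z+r_k\,\cdot\,)\to\tau$ vaguely for some $r_k\to0$ and $s_k>0$. The following facts hold at $\sigma$-almost every $z$.
\begin{itemize}
\item[(T1)] A tangent measure exists \cite[Theorem 2.5]{P}.
\item[(T2)] If $\tau$ is tangent to $\sigma$ at $z$, then so is every measure tangent to $\tau$ at a point of $\supp\tau$ \cite[Theorem 14.16]{Mat}.
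\item[(T3)] $|\Delta w-[w](z)\sigma|(B(z,r))=o(\sigma(B(z,r)))$ as $r\to0$, and likewise for $\mu$. This is the Lebesgue--Besicovitch differentiation theorem.
\end{itemize}
At such a point we fix $\tau$, $r_k$ and $s_k$. After rescaling we may assume that $\tau(\D)>0$, where $\D$ is the unit disk. Then $s_k$ is comparable to $\sigma(B(z,r_k))$. We put
\[
w^k(\zeta)=s_k^{-1}w(z+r_k\zeta),\qquad\zeta\in\D .
\]

\begin{lemma}\label{blow}
Let $w\ge0$. Along a subsequence, either $w^k\to+\infty$ in measure, or $w^k\to w^*$ in $W^{1,1}_{\rm loc}(\D)$, where $\Delta w^*=[w](z)\tau$. In particular, if $w^k$ vanishes outside sets whose area tends to $0$, then $w^*=0$ and $[w](z)=0$.
\end{lemma}

\begin{proof}
By (T3), the measures $\Delta w^k$ have bounded variation on $\D$ and tend to $[w](z)\tau$. Write $w^k=g_k+h_k$, where $g_k=\int_\D\log|\cdot-\zeta|\,d\Delta w^k(\zeta)$ and $h_k$ is harmonic. The $g_k$ are relatively compact in $W^{1,1}(\D)$. The subharmonic functions $h_k^-\le|g_k|$ are bounded in $L^1(\D)$, hence locally uniformly bounded. By Harnack's theorem, a subsequence of $h_k$ converges locally uniformly to a harmonic function or to $+\infty$.
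\end{proof}

We choose one subsequence for all the nonnegative functions involved. A triple $H=(H_0,H_1,H_2)$ of nonnegative $\delta$-subharmonic functions is \emph{segregated} if $H_iH_j=0$ for $i\ne j$. We then put
\[
I(H)=\{z:[H_1](z)>0\text{ and }[H_2](z)>0\}.
\]

\begin{lemma}\label{three}
Let $H$ be segregated. At $\sigma$-almost every $z\in I(H)$ there is a harmonic function $h$ in $\D$, taking both signs, such that
\[
\tau=\Delta h^+\text{ in }\D,\qquad H_1^*=[H_1](z)h^+,\qquad H_2^*=[H_2](z)h^-,\qquad H_0^*=0 .
\]
In particular $[H_0](z)=0$. If $F$ is segregated and $F_i\ge H_i$ for all $i$, then $[F_i](z)\ge[H_i](z)$ for all $i$.
\end{lemma}

\begin{proof}
If $H_1^k\to+\infty$, then $H_2^k$ vanishes outside sets whose area tends to $0$, so $[H_2](z)=0$. This is excluded, and the same holds with the indices exchanged. Hence $H_1^*$ and $H_2^*$ exist, and their product is zero. The function $h=H_1^*/[H_1](z)-H_2^*/[H_2](z)$ is harmonic, and the two terms are $h^+$ and $h^-$. Since $\Delta h^+=\tau\ne0$, $h$ takes both signs, so $h\ne0$ a.e. Thus $H_1^k+H_2^k>0$ outside sets whose area tends to $0$. It follows that $H_0^*=F_0^*=0$ and $[H_0](z)=[F_0](z)=0$.

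Next, $F_1^k$ vanishes where $H_2^k>0$. So $F_1^*$ exists and vanishes on $\{h<0\}$. The harmonic function $F_1^*-[F_1](z)h^+$ is zero on this open set, hence in all of $\D$. Since $F_1^*\ge H_1^*$, we get $[F_1](z)\ge[H_1](z)$. The argument for $F_2$ is the same.
\end{proof}

\subsection{Comparison of two triples}
Let $u$ and $\wt u$ be admissible, and put
\[
H_i=\min(F_i,\wt F_i),\qquad X=M+\wt M-H_0-H_1-H_2,\qquad d=\sum_i|F_i-\wt F_i| .
\]
If $F$ and $\wt F$ are viewed as maps into the tree formed by the three positive coordinate half-axes of $\R^3$, then $d$ is their distance. From (\ref{Lam}) and $d=\sum(F_i+\wt F_i-2H_i)$ we get
\begin{equation}\label{2X}
2X=\Lambda+\wt\Lambda+d .
\end{equation}

\begin{proposition}\label{comp}
We have $X\le2\log^+|z|+O(1)$. At $\sigma$-almost every point,
\[
[X]\ge2[\mu]\ \text{ outside }I(H),\qquad [X]\ge0\ \text{ and }\ [d]\ge0\ \text{ on }I(H).
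\]
In particular, $\Delta X\ge2\mu$ if $\mu(I(H))=0$.
\end{proposition}

\begin{proof}
For $i\neq j$ let $m_{ij}=\max(u_i+\wt u_j,\,u_j+\wt u_i)$. We claim that
\[
\min(F_i+\wt F_j,\,F_j+\wt F_i)=H_i+H_j.
\]
Indeed, both sides vanish unless $F_i\wt F_i>0$ or $F_j\wt F_j>0$, and in these two cases the identity is clear. Therefore
\[
X=m_{12}-H_0=m_{02}-H_1=m_{01}-H_2 .
\]
The bound on $X$ follows from $X\le m_{12}$ and (E1). The function $m_{12}$ is subharmonic. So are $m_{01}-L$ and $m_{02}-L$, because $u_0-L$ and $\wt u_0-L$ are.

Outside $I(H)$ we have $[H_1]\le0$ or $[H_2]\le0$, so $[X]\ge2[\mu]$. On $I(H)$, Lemma \ref{three} gives $[X]=[m_{12}]\ge0$ and $[d]=\sum([F_i]+[\wt F_i]-2[H_i])\ge0$.
\end{proof}

Taking $\wt u=u$, so that $H=F$ and $X=\Lambda$, we obtain for every admissible triple
\begin{equation}\label{self}
[\Lambda]\ge2[\mu]\ \text{ outside }I(F),\qquad[\Lambda]=[u_1+u_2]\ge0\ \text{ on }I(F).
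\end{equation}

\section{Analysis of the equilibrium problem}\label{secE}

For an equilibrium pair we put $\rho=-\Delta v\ge0$ and $b=L-2v$. Then
\begin{equation}\label{Fv}
F_1=u_2-v,\quad F_2=u_1-v,\quad b=F_1+F_2-F_0,\quad\Delta b=2\mu+2\rho .
\end{equation}
So $F_1$ and $F_2$ are subharmonic, with $\Delta F_1\ge\rho$ and $\Delta F_2\geq\rho$. By (E1) and (E2), as $z\to\infty$,
\begin{equation}\label{infty}
u_1=-x+\theta_1\log|z|+O(1),\qquad u_2=x+\theta_2\log|z|+O(1),\qquad F_0=O(1).
\end{equation}

\subsection{Regularity}
\begin{proposition}\label{reg}
Every equilibrium pair has the properties listed in Theorem \ref{thmE}(i), and $v$ is harmonic in $D$.
\end{proposition}

\begin{proof}
Let $A_i(r)=\sup_{B(z,r)}F_i$. One of $F_1,F_2$ vanishes on at least half of $B(z,r)$. For that index, the mean value inequality on disks of radius $9r/10$ gives $A_i(r/10)\le\frac23A_i(r)$. Hence $A_1(r)A_2(r)\le Cr^{2\alpha}$ for $r\le1$ and some $\alpha>0$, locally uniformly in $z$. By Jensen's formula, $\rho(B(z,r/e))\le\min(A_1(r),A_2(r))\le\sqrt C\,r^\alpha$. So $v$ is continuous, and $D$ is open.

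In $D$ we have $F_0>0$, so $u_1=u_2=v$. This function is both subharmonic and superharmonic. The masses of $\mu_P$ and $\mu_Q$ are read off from (\ref{infty}).
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{uniq}
Assertions (ii) and (iii) of Theorem \ref{thmE} hold.
\end{proposition}

\begin{proof}
Take two pairs, so that $\Lambda=\wt\Lambda=L$. On $I(H)$, Proposition \ref{comp} and (\ref{2X}) give $2[X]=4[\mu]+[d]\ge4[\mu]$. Hence $\Delta X\ge2\mu$ everywhere. By (\ref{Liou}) and (\ref{2X}), $d$ is constant. If $d=0$, then $F=\wt F$, so $M=\wt M$ and the pairs coincide. In a sector $x>|y|+C$ we have $u_2>u_1$ by (\ref{infty}). There $u_1=v$ and $u_2=L-v$ are harmonic, the same holds for the second pair, and $d=|(u_2-u_1)-(\wt u_2-\wt u_1)|$. This proves (ii).

Now let $d>0$. The function $\beta=\wt b-b=2(v-\wt v)$ is continuous, and $|\beta|\le d$ by (\ref{Fv}). We have $|\beta|=d$ unless $F_1\wt F_2>0$ or $F_2\wt F_1>0$. Hence, a.e.\ in the open set $G=\{|\beta|<d\}$, we have $b>0$, $\wt b>0$ and $b+\wt b=d$. Taking Laplacians gives $\mu=\rho=\wt\rho=0$ in $G$. Also $G\cap D=\emptyset$. So $\supp\mu$ is the disjoint union of the compact sets
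\[
K_\pm=\supp\mu\cap\{\beta=\pm d\},
\]
and $\beta$ is constant on each component of $D$. It remains to compute $\mu(K_\pm)$.

We first show that $\rho$ and $\wt\rho$ are mutually singular. They are carried by $I(F)$ and $I(\wt F)$ respectively. At $\sigma$-almost every point $z$ of both sets, Lemma \ref{three} shows that $d/s_k\le\sum_i(F_i^k+\wt F_i^k)$ is bounded in $L^1_{\rm loc}(\D)$. So $s_k$ is bounded below, $\sigma$ has an atom at $z$, and $\tau$ is a point mass. This contradicts $\tau=\Delta h^+$.

At a point $z$ where $\beta=d$, the function $\beta$ is maximal. Jensen's formula gives $\int_0^r\Delta\beta(B(z,s))\,ds/s\le0$ for all $r$. By (T3), $[\beta]\le0$ $\sigma$-almost everywhere on $\{\beta=d\}$; this is a case of Grishin's lemma, see \cite{So}. Since $\Delta\beta=2\wt\rho-2\rho$ and the two measures are mutually singular, $\wt\rho$ vanishes on $\{\beta=d\}$. In the same way $\rho$ vanishes on $\{\beta=-d\}$.

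Define $g=\wt b$ on $\{\beta>-d\}$ and $g=d-b$ on $\{\beta<d\}$. These open sets cover $\C$, and the definitions agree on their intersection $G$. We obtain $\Delta g=2\mu|_{K_+}-2\mu|_{K_-}$. By (\ref{Fv}) and (\ref{infty}),
\[
|g|=\big|2x+(\theta_2-\theta_1)\log|z|\big|+O(1),\qquad z\to\infty .
\]
So $g$ differs from the potential of $\Delta g$ by a harmonic function of at most linear growth. That is, for some $a\in\C$,
\[
g=\Re(az)+2\big(\mu(K_+)-\mu(K_-)\big)\log|z|+O(1).
\]
Comparing the two formulas, we find $a=\pm2$ and $2(\mu(K_+)-\mu(K_-))=\pm(\theta_2-\theta_1)$. The two masses are therefore $\theta_1/2$ and $\theta_2/2$.
\end{proof}

\subsection{The obstacle problem}
\begin{proposition}\label{conv}
Let $\theta_1=\theta_2=1$ and let $\mu$ be invariant under $z\mapsto-\bar z$. If $v$ is continuous, superharmonic, even in $x$, and satisfies (\ref{obst}), then (\ref{uv}) defines an equilibrium pair with $\min(u_1,u_2)=v$.
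\end{proposition}

\begin{proof}
With $b=L-2v$, we have $u_1=v+b^+\mathbf 1_{x<0}$ and $u_2=v+b^+\mathbf 1_{x>0}$. So $\min(u_1,u_2)=v$ and $u_1+u_2=L+b^-$, and (E1)--(E3) hold.

It remains to see that $u_1$ is subharmonic. It is upper semicontinuous, because $b^+$ is and $b^+=0$ on $i\R$. It is subharmonic in both open half-planes, and harmonic near every point of $i\R$ where $b<0$. At a point $z\in i\R$ where $b=0$, by symmetry $u_1$ has the same circular means as $v+b^+/2\ge L/2$. These means are at least $L(z)/2=u_1(z)$.
\end{proof}

\section{Proof of the main results}\label{secP}

\subsection{Proof of Theorem \ref{thmM}}
Let $u$ be a limit triple as in Proposition \ref{compact}. The main point is to prove that $\Delta\Lambda\ge2\mu$. By (\ref{self}), it suffices to show that $\mu(I(F))=0$, or that $[u_1+u_2]=2[\mu]$ on $I(F)$. By (T3), $\mu$ and $\sigma$ have the same tangent measures at $\mu$-almost every point.

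\medskip\noindent\emph{Case (a).} At $\mu$-almost every $z\in I(F)$, Lemma \ref{three} gives $\tau=\Delta h^+$ in $\D$. Near a point where $h=0$ and $\nabla h\ne0$, this measure has a smooth positive density on an analytic arc. So length on a line is tangent to $\tau$ there, and by (T2) it is tangent to $\mu$ at $z$. Hence $\mu(I(F))=0$. For the example in (a), the tangent measures at $\mu$-almost every point are point masses or multiples of area.

\medskip\noindent\emph{Case (b).} By Rolle's theorem, a nonzero function $Pe^{-nx}+Qe^{nx}$, with real polynomials of degrees at most $n_1$ and $n_2$, has at most $2n+1$ real zeros. The solutions of the interpolation problem thus form a space of dimension one, and we may take $P_n,Q_n$ real. Then each $u_i$ is even in $y$.

At $\mu$-almost every $z\in I(F)$, the point $z$ is real, the function $h$ of Lemma \ref{three} is even in $y$, and $\Delta h^+=\tau$ is carried by $\R$. So $h$ has no zero outside $\R$ and, being even, does not change sign. This contradicts the lemma, and again $\mu(I(F))=0$.

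\medskip\noindent\emph{Case (c).} Let $\mathcal V$ be the space of dimension $2n+2$ of the functions $Pe^{-nz}+Qe^{nz}$ with $\deg P\le n_1$, $\deg Q\le n_2$. Let the disk $|z|\le A$ contain all the points $\hz_j$. A nonzero element of $\mathcal V$ has finitely many zeros in this disk, and the laws are non-atomic. So almost surely the points are distinct and impose independent conditions on $\mathcal V$.

\emph{Step 1: a bound for logarithmic derivatives.} There is a constant $C$ such that, for large $n$ and all $g\in\mathcal V$,
\[
\max_{|z|\le9A}|g|\le e^{Cn}\max_{|z|\le A}|g|.
\]
Otherwise a normalized sequence would give $u_0\equiv-\infty$, which was excluded in the proof of Proposition \ref{compact}. By Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{T}, a nonzero $g$ then has $O(n)$ zeros $\xi_l$ such that $g'/g=\sum_l(z-\xi_l)^{-1}+O(n)$ for $|z|\le A$. Hence, for fixed $\epsilon>0$ and large $n$,
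\begin{equation}\label{logder}
|g'/g|\le e^{2\epsilon n}\quad\text{in }|z|\le A,\text{ outside }O(n)\text{ disks of radius }e^{-\epsilon n},
\end{equation}
uniformly in $g\neq0$.

\emph{Step 2: moving one point.} Let $\Omega_n=\prod_j(z-\hz_j)$. The Wronskian of $P_ne^{-nz}$ and $Q_ne^{nz}$ is the polynomial $W_n=P_nQ_n'-P_n'Q_n+2nP_nQ_n$, of degree at most $2n$. By Lagrange's formula,
\begin{equation}\label{Lagr}
W_n(z)=\sum_j\frac{\lambda_j\Omega_n(z)}{z-\hz_j},\qquad\lambda_j=\frac{W_n(\hz_j)}{\Omega_n'(\hz_j)} .
\end{equation}
Fix $j$ and condition on the other points. Let $(P,Q)$ and $(\wt P,\wt Q)$, with remainders $E$ and $\wt E$, be a basis of the pairs that interpolate at those points. If the $j$-th point is placed at $\xi$, a solution is
\[
(P_\xi,Q_\xi)=\wt E(\xi)\,(P,Q)-E(\xi)\,(\wt P,\wt Q).
\]
Denote its remainder by $E_\xi$. The ratios $\lambda_j/(P_nQ_n)$ do not depend on the normalization, so we may assume that this pair equals $(P_n,Q_n)$ at $\xi=\hz_j$.

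Consider the polynomial $Q_\xi\partial_\xi P_\xi-P_\xi\partial_\xi Q_\xi$ at $\xi=\hz_j$. It has degree at most $2n$ and vanishes at the other $2n$ points. Differentiating $E_\xi(\xi)=0$ shows that its value at $z=\hz_j$ is $P_n(\hz_j)e^{-n\hz_j}E_n'(\hz_j)=W_n(\hz_j)$. Therefore
\begin{equation}\label{sens}
\frac{\lambda_j\Omega_n(z)}{(z-\hz_j)P_n(z)Q_n(z)}=\frac{\partial}{\partial\xi}\log\frac{P_\xi(z)}{Q_\xi(z)}\bigg|_{\xi=\hz_j}.
\end{equation}

None of $P,Q,\wt P,\wt Q$ is the zero polynomial, since $2n>\max(n_1,n_2)$. So for all but finitely many $z$, the functions $\xi\mapsto P_\xi(z)$ and $\xi\mapsto Q_\xi(z)$ are nonzero elements of $\mathcal V$. By (\ref{logder}) and (c), the modulus of (\ref{sens}) exceeds $2e^{2\epsilon n}$ with conditional probability $O(n^{-3})$. We sum over $j$ and $n$ and apply Fubini's theorem and the Borel--Cantelli lemma. With $\lambda^{(n)}=\max_j|\lambda_j|$, we find that almost surely
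\begin{equation}\label{as}
\limsup_{n\to\infty}\frac1n\log\frac{\lambda^{(n)}|\Omega_n(z)|}{|P_n(z)Q_n(z)|}\le0\qquad\text{for a.e. }z .
\end{equation}

\emph{Step 3: the limit triple.} Fix an outcome for which (\ref{as}) holds, and a limit triple $u$. Along a further subsequence, $\frac1n\log|\Omega_n|\to L$ a.e.\ and $\frac1n\log\lambda^{(n)}\to\kappa\in[-\infty,\infty]$. By (\ref{as}),
\[
\psi=u_1+u_2-L-\kappa\ge0 .
\]
Since $\frac1n\sum_j|z-\hz_j|^{-1}$ is bounded in $L^1_{\rm loc}$, formula (\ref{Lagr}) shows that $W_n/(nP_nQ_n)\to0$ locally in measure on $\{\psi>0\}$. On the other hand, convergence of subharmonic functions in $L^1_{\rm loc}$ implies that of their gradients, so
\[
\frac{W_n}{nP_nQ_n}=\frac2n\,\partial_z\log\left|\frac{Q_ne^{nz}}{P_ne^{-nz}}\right|\to2\partial_z(u_2-u_1)\quad\text{in }L^1_{\rm loc}.
\]
Hence $\nabla(u_2-u_1)=0$ a.e.\ on $\{\psi>0\}$. By (E1), $u_2-u_1$ is not constant, so $\kappa$ is finite.

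At $\sigma$-almost every $z\in I(F)$, the functions $(u_2-u_1)^k=F_1^k-F_2^k$ converge in $W^{1,1}_{\rm loc}(\D)$ to $[F_1](z)h^+-[F_2](z)h^-$. The gradient of this limit is nonzero a.e. So $\psi^k$ vanishes outside sets whose area tends to $0$, and $[\psi](z)=0$ by Lemma \ref{blow}. Thus $[u_1+u_2]=2[\mu]$ on $I(F)$, as required.

\medskip\noindent\emph{End of the proof.} In all three cases, Lemma \ref{crit} shows that every limit triple comes from an equilibrium pair, up to an additive constant. If the pair is unique, we fix this constant by prescribing $\int_\D\frac1n\log|P_nQ_n|$, and the whole sequence converges. This gives (i). Taking Laplacians gives (ii); no mass escapes to infinity, because $\mu_P$ and $\mu_Q$ have masses $\theta_1$ and $\theta_2$.

Since $\mathcal E_n=E_n/(Q_ne^{nz})$, the function $\frac1n\log|\mathcal E_n|$ tends to $u_0-u_2=F_2-F_0$. This equals $L-2v$ in $D$ and $F_2\geq0$ outside $D$. Let $K\subset D$ be compact and let $0<3\epsilon<\min_K(2v-L)$. By Hartogs' lemma, $\frac1n\log|E_n|\le v-3\epsilon$ on $K$ for large $n$. Let $S_n$ be the monic polynomial formed with the zeros of $Q_n$ in a fixed compact neighborhood of $K$ in $D$. Its degree is $o(n)$, so the harmonic functions $\frac1n\log|Q_ne^{nz}/S_n|$ tend to $v$ uniformly on $K$. For large $n$ we thus have $|\mathcal E_n|\le e^{-\epsilon n}$ on $K$ outside $\{|S_n|\le e^{-\epsilon n}\}$. This set is empty or has capacity $\exp(-\epsilon n/\deg S_n)$, which tends to $0$. \qed

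\subsection{Proof of Theorem \ref{thmE}}
Choose any scheme with limit $\mu$, and move each $\hz_j$ independently and uniformly within a disk of radius $1/n$. Then (c) holds, and the preceding proof produces an equilibrium pair. The other assertions are Propositions \ref{reg} and \ref{uniq}. For the last statement, note that a compact metric space has only countably many subsets that are both open and closed. \qed

\subsection{Proof of Theorem \ref{thmS}}
(i) The equilibrium pair is unique, so $u_2(z)=u_1(-\bar z)$. Hence $F_1=F_2$ on $i\R$. A finite subharmonic function is approximately continuous at every point, so $F_1F_2=0$ everywhere. Thus $F_1=F_2=0$ on $i\R$. By (\ref{infty}), $F_1=(u_2-u_1)^+$ is bounded for $x<0$, so it vanishes there by the Phragm\'en--Lindel\"of principle. Likewise $F_2=0$ for $x>0$.

Since $b^+=F_1+F_2$, we get (\ref{uv}), and $b\le0$ on $i\R$. The measure $\rho\le\min(\Delta F_1,\Delta F_2)$ is carried by $i\R$ and vanishes on $D$. This gives (\ref{obst}). Uniqueness of $v$ follows from Proposition \ref{conv} and the uniqueness of the pair.

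\medskip
(ii) We first show that $D$ is bounded, using a standard barrier. By (\ref{obst}), $b\ge2|x|-C$ outside a disk containing $\supp\mu$, for some $C>0$. For large $|y_0|$, consider the function
\[
b-\frac{x^2-(y-y_0)^2}{C}\qquad\text{on the square }|x|\le C,\ |y-y_0|\le C .
\]
It is continuous, harmonic outside $\Sigma$, and nonnegative on $\Sigma$ and on the boundary of the square. Hence $b(iy_0)\ge0$, that is, $iy_0\in\Sigma$.

By reflection, $\operatorname{sgn}(x)\,b$ is therefore harmonic near infinity. It equals $2x+O(1)$, so its $x$-derivative tends to $2$. Hence there is $A$ such that $b>0$ for $|z|>A$, $x\ne0$. We take $A$ so large that $\supp\mu\subset\{|z|\le A\}$. For $|z|>A$ we then have $u_1+u_2=L$, and both $u_1$ and $u_2$ are harmonic.

Now let $\wt u$ be any admissible triple. Since $H_1=0$ for $x<0$ and $H_2=0$ for $x>0$, the set $I(H)$ lies in $i\R$ up to a $\sigma$-null set. So $\mu(I(H))=0$. By Proposition \ref{comp} and (\ref{Liou}), we can add a constant to $\wt u$ so that $X=L=\Lambda$. With $\phi_i=F_i-\wt F_i$, this says that $M-\wt M=\sum\phi_i^+$. Hence
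\begin{equation}\label{wi}
w_i:=u_i-\wt u_i=\phi_j^++\phi_k^++\phi_i^-\ge0,\qquad\{i,j,k\}=\{0,1,2\}.
\end{equation}
The function $w_i$ is superharmonic in the domain $U_i$, where
\[
U_0=\C\setminus\Sigma,\qquad U_1=\{x>0\}\cup\{|z|>A\},\qquad U_2=\{x<0\}\cup\{|z|>A\}.
\]
Here $U_0$ is connected because $\Sigma\ne i\R$. So each $w_i$ is either positive or identically zero in $U_i$.

In $\{x<0,\ |z|>A\}$ we have $F_2>0=F_0=F_1$. Where $\wt F_2\ge F_2$, formula (\ref{wi}) gives $w_0=w_1=0$. Where $\wt F_2<F_2$, it gives $w_0>0$, $w_1>0$ and $w_2=0$. So $w_0$ and $w_1$ are both positive or both zero, and $w_1$, $w_2$ are not both positive. The same argument for $x>0$ shows that $w_0$ and $w_2$ are both positive or both zero. Therefore $w_i=0$ in $U_i$ for all $i$.

For $x<0$, the equalities $w_0=w_2=0$ give $\phi_0=\phi_2=0$. Then $\wt F_0+\wt F_2=|b|>0$ a.e., so $\wt F_1=0=F_1$. The half-plane $x>0$ is treated in the same way. Hence $\wt u=u$. Every limit triple thus equals $u$ up to a constant, and we conclude as in the proof of Theorem \ref{thmM}. \qed

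\section{Examples with interpolation points of modulus comparable to the degree}\label{secN}

We take $\theta_1=\theta_2=1$ and return to the three experiments of \cite[Section 6]{CW}. They have degree about $50$, so our parameter $t$ is the size of the configuration divided by $100$.

\begin{proposition}\label{expl}
Let $\mu$ be an even measure on $\R$ with $\int|\zeta|^{-1}d\mu>1$, and define $a>0$ by $\int(\zeta^2+a^2)^{-1/2}d\mu=1$. Let $R(z)=\sqrt{z^2+a^2}$, with $\Re R\ge0$. Then
\[
v(z)=-\Re R(z)+\int\log|R(z)+R(\zeta)|\,d\mu(\zeta)
\]
satisfies the hypotheses of Proposition \ref{conv}, with $\Sigma=\{iy:|y|\ge a\}$.
\end{proposition}

\begin{proof}
The function $v$ is continuous, even in $x$, harmonic outside the two half-lines, and has the required growth. On the half-lines $R(z)=is$ is imaginary and $|R(z)+R(\zeta)|=|z-\zeta|$, so $2v=L$. For $|y|>a$,
\[
\partial_xv(0^+,y)=\Big|\frac ys\Big|\left(-1+\int\frac{R(\zeta)}{s^2+R(\zeta)^2}\,d\mu\right)<0,
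\]
so $v$ is superharmonic. For $z=iy$ with $|y|<a$, we have $\omega=R(z)>0$ and
\[
2v-L=-2\omega+\int\log\frac{R(\zeta)+\omega}{R(\zeta)-\omega}\,d\mu>-2\omega+2\omega\int\frac{d\mu}{R(\zeta)}=0 .\qedhere
\]
\end{proof}

For $\mu=\delta_0$ this gives $v_0=\log|1+\sqrt{z^2+1}|-\Re\sqrt{z^2+1}$. The domain $D_0=\{\log|z|<v_0\}$ is the Pad\'e eye. Its boundary meets $\R$ at $\pm c_0$, where $c_0=0.66274\ldots$

\medskip\noindent\textbf{Two points.} Let $\mu=\frac12(\delta_{-t}+\delta_t)$, which satisfies (a). For $t<1$ we get $a=\sqrt{1-t^2}$ and
\[
b=2\Re R+\log\Big|\frac{R-1}{R+1}\Big|,\qquad D=\{z:\sqrt{z^2-t^2}\in D_0\}.
\]
Since $b<0$ on $[-t,t]$, the pair is unique by Theorem \ref{thmE}(iii). The measures $\mu_P$ and $\mu_Q$ are carried by $\partial D$, which meets $\R$ at $\pm\sqrt{c_0^2+t^2}$. This quantifies the repulsion seen in \cite{CW}.

For $t>1$ the exception in Theorem \ref{thmE} does occur. Let $g=2x+\log|(z-t)/(z+t)|+\gamma$ with $\gamma\in\R$. On $i\R$ we have $\partial_xg\ge2-2/t>0$. So for small $|\gamma|$, the function $g$ vanishes on a curve $\Gamma$ close to $i\R$. Put $b=g$ to the right of $\Gamma$, $b=-g$ to the left, and $v=(L-b)/2$. Let $u_1=v$ on the right and $u_1=\max(v,L-v)$ on the left, and define $u_2$ with the two sides exchanged. Then $v$ is superharmonic, and near $\Gamma$ the functions $u_1=(L-g)/2$ and $u_2=(L+g)/2$ are harmonic. We obtain a different equilibrium pair for each small $\gamma$.

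\medskip\noindent\textbf{A segment.} Let $\mu$ be uniform on $[-t,t]$. Then $a=t/\sinh t$, and $0\in D$ for every $t$. The function $b$ is harmonic and nonconstant in $\{x>0\}\setminus[0,t]$, so Theorem \ref{thmS}(ii) applies to all schemes with this limit, real or not. The substitution $\zeta=a\sinh s$ and an integration by parts give
\[
b(\pm t)=2t\coth t+\frac1{\sinh t}\int_{-t}^t\cosh s\,\log\tanh\frac{t-s}2\,ds=2\log\sinh t .
\]
So the endpoints lie in $D$ exactly when $t<\log(1+\sqrt2)=0.8813\ldots$ For larger $t$, we have $\mu_P=2\mu$ near $-t$ and $\mu_Q=2\mu$ near $t$. In degree $50$ the transition corresponds to the segment $[-88.1,88.1]$, just beyond the third experiment in \cite{CW}.

\medskip\noindent\textbf{A circle.} Let $\mu$ be uniform on $|z|=t$, so that $L=2\log\max(|z|,t)$. We check that Theorem \ref{thmS}(ii) applies for every $t>0$. The function $v$ is harmonic and nonconstant for $x>0$, and $v-\log|z|$ is nonconstant outside the circle. So $\{2v=L\}$ has zero area. If $\Sigma$ were all of $i\R$, we would have
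\[
b(z)=2x-2\int_{\Re\zeta>0}\log\Big|\frac{z+\bar\zeta}{z-\zeta}\Big|\,d\mu(\zeta),\qquad x>0 .
\]
Now $\int_{\Re\zeta>0}\Re\zeta\,|\zeta-it|^{-2}d\mu=\infty$. By Fatou's lemma, the subharmonic function $b$ would have negative means on small circles about $it$, although $b(it)=0$. Hence $\Sigma\ne i\R$.

For $t\le2/e$ the solution is explicit. On $[-i,i]$ the minimum of $v_0$ is $v_0(0)=\log(2/e)$, so $v_0$ satisfies (\ref{obst}). Therefore
\[
v=v_0,\qquad D=D_0\cap\{v_0>\log t\}.
\]
Outside the circle, the limit distributions are those of the Pad\'e approximants. Inside it, they are carried by the level line $v_0=\log t$. On the arcs of the circle outside $\overline{D_0}$, the zeros (on the left) and the poles (on the right) have the density of the interpolation points. At $t=2/e$, that is, at radius $4n/e$ before scaling, the level line reaches the origin and $0$ leaves $D$.

\end{document}
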